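\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\DBP}{\mathit{DBP}}
\newcommand{\XDBP}{\mathit{XDBP}}
\newcommand{\BHT}{\mathit{BHT}}
\newcommand{\XBHT}{\mathit{XBHT}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Moments of zeros and Hubbard trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pilgrim's theorem that $\Gal(\Qbar/\Q)$ acts
faithfully on clean, and on extra-clean, Belyi-type Hubbard trees. The
squared skewness of the zeros of a polynomial defines a
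Galois-equivariant function on these trees, and we show that it takes
every algebraic value.
\end{abstract}

\tableofcontents

\section{Introduction}

A postcritically finite polynomial is encoded, up to affine conjugacy,
by its {\em Hubbard tree}, a finite planar tree with a self-map. The
group $\Gamma=\Gal(\Qbar/\Q)$ acts on such polynomials through their
coefficients, and therefore on the trees. Pilgrim
\cite[Thm.~3.8]{Pil} proved that this action is faithful on the set
$\BHT$ of clean Belyi-type trees, and even on the subset $\XBHT$ of
extra-clean ones.

The main result of this paper (Theorem~\ref{thm:main}) is that there is
an explicit {\em $\Gamma$-equivariant surjection}
\[ I:\XBHT\longrightarrow\Qbar. \]
Pilgrim's theorem is immediate from this: an automorphism which fixes
every tree fixes every algebraic number. The function is
$I=\mu_3^2/\mu_2^3$, where $\mu_k$ is the $k$th central moment of the
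zeros of the polynomial belonging to the tree.

Pilgrim's proof passes, by way of normalized dessins and the
Grothendieck correspondence, to the theorem of Lenstra and Schneps that
$\Gamma$ acts faithfully on plane trees (\cite[Thm.~II.4]{Sch}; see
\cite{LZ,GG} for later accounts). To prove that theorem, one takes a
polynomial $p$ with critical points of different multiplicities at
$0,1,\alpha$, and uses Belyi's algorithm to find $g$ such that
$g\circ p$ has two critical values. One must then recover $\alpha$ from
the composite, which is known only up to a change of variable. This is
done by proving that polynomial decompositions with prescribed degrees
are unique up to affine maps \cite[Lemmas II.2 and II.3]{Sch}, and then
matching critical points to identify the change of variable.

The proof given here is simpler in two ways. First, the recovery of
$\alpha$ becomes an identity: for a suitable quartic $p_\alpha$, we have
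$I(g\circ p_\alpha\circ A)=\alpha$ for {\em every} nonconstant
polynomial $g$ and every affine map $A$. So there are no decomposition
lemmas, and no two polynomials have to be compared. Second, dessins do
not appear. We use neither the Lenstra--Schneps theorem nor the
Grothendieck correspondence, and no result proved in \cite{Pil}. The
only theorem quoted in the proof is Poirier's classification, which is
needed to define the action on trees in the first place.

Three ideas are retained from the earlier proof. The reduction of
critical values is Belyi's \cite{Bel}; we prove it in full. Applying it
to a polynomial which depends on $\alpha$ is Lenstra's idea, and the
classical fact that the top coefficients of $g\circ p$ remember $p$ lies
behind his lemmas as well as our identity. Cleaning with $4z(1-z)$ and
then moving two simple zeros to $0$ and $1$ follows \cite{Pil}. Our
contribution is the invariant $I$ and the quartics $p_\alpha$ adapted to
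it.

\heading{Organization of this paper.} In \S2 we prove Belyi's lemma. In
\S3 we define $I$ and construct an extra-clean dynamical Belyi
polynomial on which it takes a given value. In \S4 we recall how
$\Gamma$ acts on Hubbard trees and read off the main theorem.

\section{Belyi polynomials}

\noindent{\bf Notation.} All polynomials are nonconstant; in particular,
affine maps are invertible. We write
\begin{itemize}
\item $V_f$ for the set of critical values of $f:\C\to\C$;
\item $P_f=\bigcup_{n\ge0}f^{\circ n}(V_f)$ for the postcritical set;
\item $f^\sigma$ for the result of applying $\sigma\in\Gamma$ to the
coefficients of $f\in\Qbar[z]$.
\end{itemize}
By the chain rule,
\begin{equation}\label{eq:chain}
V_{g\circ h}=V_g\cup g(V_h).
\end{equation}
We call $f$ a {\em Belyi polynomial} if $V_f\subset\{0,1\}$, and a
{\em clean} one if moreover every zero of $f-1$ has multiplicity exactly
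two.

\begin{lemma}[Belyi]\label{lem:belyi}
For every finite set $S\subset\Qbar$ there is a polynomial $g\in\Q[z]$
with $g(S)\cup V_g\subset\{0,1\}$.
\end{lemma}

\begin{proof}
Adding conjugates, we may assume that $S$ is $\Gamma$-stable. We use
induction on the {\em weight} of $S$, which counts rational points once
and irrational points twice. If $S$ consists of at most two rational
points, an affine map will do. Otherwise it suffices to find $h\in\Q[z]$
for which the $\Gamma$-stable set $S'=h(S)\cup V_h$ has smaller weight.
Indeed, if $g$ works for $S'$, then $g\circ h$ works for $S$ by
\eqref{eq:chain}.

Suppose $S$ has $r$ rational points and $k>0$ irrational points. Take
$h=\prod_{s\in S\setminus\Q}(z-s)\in\Q[z]$. Then $h(S)$ consists of at
most $r+1$ rational points, and $V_h$ has at most $k-1$ points. So $S'$
has weight at most $(r+1)+2(k-1)<r+2k$.

Suppose instead that $S\subset\Q$ contains points $x<t<y$. Take
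$h=(z-x)^a(z-y)^b$, where $a,b$ are positive integers with
$a/b=(t-x)/(y-t)$. Since $h'/h=a/(z-x)+b/(z-y)$ vanishes only at $t$,
all critical points of $h$ lie in $\{x,t,y\}$. So $S'=h(S)\subset\Q$,
and this has fewer points than $S$ because $h(x)=h(y)$.
\end{proof}

\section{Dynamical Belyi polynomials}

The following two classes were introduced in \cite[\S3]{Pil}.

\begin{defn}\label{def:dbp}
The set $\DBP$ of {\bf dynamical Belyi polynomials} consists of the
clean Belyi polynomials $f\in\Qbar[z]$ of degree at least three with
$P_f\subset\{0,1\}$. The subset $\XDBP$ of {\bf extra-clean} ones
consists of those having simple zeros at $0$ and $1$.
\end{defn}

Field automorphisms fix $0$ and $1$ and respect composition, critical
points and multiplicities. So $\Gamma$ acts on both sets by
$f\mapsto f^\sigma$.

\heading{The invariant.} Let $f$ be a polynomial with zeros
$z_1,\dots,z_d$, listed with multiplicity, and let $c$ be their mean.
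Put
\[
\mu_k=\frac1d\sum_{i=1}^d(z_i-c)^k,\qquad
I(f)=\frac{\mu_3^2}{\mu_2^3},
\]
with the convention that $I(f)=0$ if $\mu_2=0$. Precomposing $f$ with an
affine map $A(z)=az+b$ multiplies $\mu_k$ by $a^{-k}$. If
$f\in\Qbar[z]$, the zeros of $f^\sigma$ are the numbers $\sigma(z_i)$.
Hence
\begin{equation}\label{eq:inv}
I(f\circ A)=I(f),\qquad I(f^\sigma)=\sigma(I(f)).
\end{equation}

\begin{prop}\label{prop:quartic}
Let $p_\alpha(z)=z^4-2\alpha z^2-\frac43\alpha^2z$. Then
$I(g\circ p_\alpha)=\alpha$ for every polynomial $g$.
\end{prop}

\begin{proof}
Up to a constant, $g\circ p_\alpha$ is a product of factors
$p_\alpha-w$. Whatever $w$ is, the four zeros of such a factor have
elementary symmetric functions $e_1=0$, $e_2=-2\alpha$,
$e_3=\frac43\alpha^2$. By Newton's identities, their first three power
sums are $0$, $-2e_2=4\alpha$ and $3e_3=4\alpha^2$. Averaging over all
zeros of $g\circ p_\alpha$ gives $c=0$, $\mu_2=\alpha$ and
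$\mu_3=\alpha^2$.
\end{proof}

\begin{thm}\label{thm:onto}
For every $\alpha\in\Qbar$ there is an $f\in\XDBP$ with $I(f)=\alpha$.
\end{thm}

\begin{proof}
Let $g$ be given by Lemma~\ref{lem:belyi} for $S=V_{p_\alpha}$, and set
\[ F=g\circ p_\alpha,\qquad n=\deg F\ge4,\qquad h=4F(1-F). \]
By \eqref{eq:chain}, $F$ is a Belyi polynomial. So is $h$, since
$4z(1-z)$ vanishes at $0$ and $1$ and has $1$ as its only critical
value. Moreover $h$ is clean, because $1-h=(1-2F)^2$ and
$\frac12\notin V_F$.

A zero of $h$ of multiplicity $m\ge2$ is a zero of $F'$ of multiplicity
$m-1\ge m/2$. So the multiple zeros of $h$ have total multiplicity at
most $2\deg F'=2n-2$. As $\deg h=2n$, there are two distinct simple
zeros $u,v\in\Qbar$ of $h$. Put
\[ f(z)=h\bigl(u+(v-u)z\bigr). \]
This is a clean Belyi polynomial in $\Qbar[z]$, of degree $2n\ge8$, with
simple zeros at $0$ and $1$. In particular $P_f\subset\{0,1\}$, and so
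$f\in\XDBP$. Finally $I(f)=I(h)=\alpha$, by \eqref{eq:inv} and by
Proposition~\ref{prop:quartic} applied to $4g(1-g)$.
\end{proof}

\noindent{\bf Remarks.} These are not needed for the main theorem.

(1) Since $I(f\circ A)=I(f)$, the number $I(f)$ depends only on the
isomorphism class of $f$ as a covering. Thus Theorem~\ref{thm:onto} also
reproves the theorem of Lenstra and Schneps.

(2) Add $p_\alpha(0)$ and $p_\alpha(1)$ to $S$ in the proof above. Then
$h(0)=h(1)=0$, so $h$ itself lies in $\DBP$, though not necessarily in
$\XDBP$. Its coefficients lie in $\Q(\alpha)$ and $I(h)=\alpha$, so its
stabilizer in $\Gamma$ is exactly $\Gal(\Qbar/\Q(\alpha))$. Hence every
number field is the field generated by the coefficients of some
dynamical Belyi polynomial. For number fields as fields of moduli of
dessins, see \cite{Zap}.

\section{Hubbard trees}

It remains to restate Theorem~\ref{thm:onto} in terms of trees. We use
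the conventions of \cite[\S6]{Pil}.

\heading{The tree of a polynomial.} A Hubbard tree $\T=(T,\tau,\delta)$
consists of a finite planar tree, a self-map preserving the vertex set,
and a local degree function, subject to axioms which we shall not need.
Its isomorphism class is determined by finite combinatorial data: the
planar tree, and the values of $\tau$ and $\delta$ at the vertices. Its
degree is $1+\sum_x(\delta(x)-1)$, summed over the vertices. Its
postcritical set $P$ consists of the points $\tau^{\circ n}(x)$ with
$n>0$ and $\delta(x)>1$.

If $P_f$ is finite and $\deg f\ge2$, the tree $\T_f$ is spanned by
$f^{-1}(P_f)$ along regulated arcs in the filled Julia set of $f$. Its
vertices are the points of $f^{-1}(P_f)$ and the branch points, $\tau$
is the restriction of $f$, and $\delta$ is the local degree of $f$. In
particular, $\T_f$ has the same degree and postcritical set as $f$.

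\begin{thm}[Poirier {\cite[Thms.~II.4.7 and II.4.8]{Poi}}]
\label{thm:poirier}
The map $f\mapsto\T_f$ induces a bijection from affine conjugacy classes
of postcritically finite polynomials of degree at least two onto
isomorphism classes of Hubbard trees.
\end{thm}

\begin{defn}
A Hubbard tree of degree at least three is of {\bf clean Belyi type} if
$\#P\le2$ and there is a $v\in P$ such that $\delta(x)=2$ for every
vertex $x$ with $\tau(x)=v$. It is {\bf extra-clean} if in addition
$P=\{u,v\}$ with $\tau(u)=\tau(v)=u$ and $\delta(u)=\delta(v)=1$. The
corresponding sets of isomorphism classes are $\BHT$ and $\XBHT$.
\end{defn}

\noindent{\bf Galois action on trees.} The action is defined by
$\sigma\cdot[\T_f]=[\T_{f^\sigma}]$ for $f\in\DBP$. For completeness we
check that this makes sense, that is, that $f\mapsto[\T_f]$ is a
bijection $\DBP\to\BHT$ taking $\XDBP$ onto $\XBHT$.

Suppose $\T_f$ is of clean Belyi type and has degree $d$. The points of
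$f^{-1}(v)$ account for $d/2$ of the $d-1$ zeros of $f'$. As $d\ge3$,
the number of remaining zeros is positive and less than $d/2$. So there
is a second critical value $u$, which cannot play the role of $v$, and
exactly one affine conjugate of $f$ has $(u,v)=(0,1)$.
Theorem~\ref{thm:poirier} therefore identifies $\BHT$ with the set of
{\em complex} clean Belyi polynomials of degree at least three with
$P_f\subset\{0,1\}$, and the two notions of extra-clean agree. This set
of polynomials is countable, because $\BHT$ is, and it is stable under
all field automorphisms of $\C$. A transcendental number has uncountably
many images under these automorphisms. So all coefficients are
algebraic, and the set is $\DBP$.

We may now put $I([\T_f])=I(f)$ for $f\in\DBP$.

\begin{thm}\label{thm:main}
The map $I:\XBHT\to\Qbar$ is $\Gamma$-equivariant and surjective.
Consequently the actions of $\Gal(\Qbar/\Q)$ on $\XBHT$ and on $\BHT$
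are faithful.
\end{thm}

\begin{proof}
Equivariance is \eqref{eq:inv}, and surjectivity is
Theorem~\ref{thm:onto}. Given $\sigma\ne1$ in $\Gamma$, choose
$\alpha\in\Qbar$ with $\sigma(\alpha)\ne\alpha$ and a class
$[\T]\in\XBHT\subset\BHT$ with $I([\T])=\alpha$. Then
$I(\sigma\cdot[\T])=\sigma(\alpha)\ne\alpha$, so $\sigma$ moves $[\T]$.
\end{proof}

\end{document}
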